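\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=25mm]{geometry}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sL}{\mathsf{L}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}

\title{A Triple-Logarithm Law for Greedy Clearing\\ of Poissonian Dust and of Thin Strips}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A particle repeatedly jumps to the nearest point of a Poisson process that it has not yet removed. We study this motion in a thin strip, and on the line when a small fraction of the points must be visited twice. In both cases we prove that the number of times the particle crosses the origin in $n$ steps is almost surely asymptotic to $\log_2\log_2\log_2 n$, with Gaussian fluctuations. We also prove that the time $\tau(r)$ needed to clear $[-r,r]$ satisfies $\limsup \log_2\tau(r)/(\log_2 r)^4=1/8$. The constants depend neither on the model nor on its parameter. Both laws come from a description of the multi-scale structure formed by the points left behind.
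\end{abstract}

\section*{Introduction}

The greedy walk on a point process moves at each step to the nearest remaining point and removes it. For a Poisson process on the line, it changes side finitely many times and then escapes. Rolla, Sidoravicius and Tournier~\cite{RST} showed that this behavior is unstable: if each point needs two visits with probability $p>0$, then every point is eventually removed. They introduced this \emph{dust model} as a substitute for the walk in a thin strip, where points are left behind for geometric reasons. Their argument is by contradiction and gives no rate. They noted that a multi-scale structure seems to form among the points left behind, but did not analyze it.

We determine that structure for the dust model with small $p$, and also for thin strips themselves. The walk returns to the origin only at a sparse deterministic sequence of scales $\Lambda_k$, which grow like a tower of three exponentials. At each of these scales it imitates the ordinary greedy walk on a new Poisson process. This gives exact asymptotics for the number of crossings and for the longest clearing times.

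\textit{Background and related work.}
The walk appears in the physics literature as the tourist walk~\cite{LMK}; see~\cite{BFL} for a mathematical discussion. Whether it visits every point of a Poisson process in the plane is a well-known open problem. Strips were studied numerically in~\cite{Santos,Boyer}. Boyer~\cite{Boyer} proposed that thin strips belong to a ballistic phase. He also observed oscillations on a logarithmic time scale, and rare backward excursions far longer than the typical ones, and he could not decide whether the oscillations are amplified. Our results show that in thin strips the walk never settles on a direction, and that the ratios of successive scales diverge very fast.

The closest rigorous results are those of~\cite{RST}, where the first crossing time is also shown to have infinite mean, and their extension to two parallel lines by Gabrysch~\cite{G2}. Neither paper bounds the clearing time from above. Very slow motion also occurs, for different reasons, for greedy servers with arriving customers~\cite{FRS,CW}.

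\textit{The mechanism.}
While a point is present, its distance to the walk can at most double in one step, up to the width of the strip. This observation underlies the bridges of~\cite{RST}. Suppose that the walk leaves points behind at a small rate $1/U$. To turn back over a distance $U$ it needs one of them at each dyadic distance, which has probability about
\[
\prod_{2^j\leq U}\frac{2^j}{U}\approx 2^{-\frac12(\log_2U)^2}=:\frac1V .
\]
When this happens, the walk goes on to remove everything behind it. For a point to outlive the scale $V$, its nearest remaining neighbor must recede by successive doublings. That requires a long backward excursion at each dyadic distance, and has probability about $2^{-\frac12(\log_2V)^2}$. So points are again left behind at a small rate, and the cycle repeats.

In a strip the walk may also skip points on its way back, so the renewal structure of~\cite{RST} is not available. We work instead with events that hold for \emph{some}, or for \emph{every}, configuration outside a window. This is a deterministic relative of the adversary that Elboim and Kozma~\cite{EK} use to obtain spatial independence. Once in each cycle we show that the two versions have almost the same probability, which keeps errors from accumulating.

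\section{Model and Results}

Start from a Poisson point process of intensity $1$ on $\RR$. We build from it a configuration $\omega$ of marked points in $\RR\times[0,w]$, in one of two ways.
\begin{itemize}
\item \emph{The strip}, with parameter $w\in(0,1]$. Each point receives an independent height, uniform in $[0,w]$, and carries one mark. Up to scaling, this is the Poisson process of unit intensity in a strip of width $\sqrt w$.
\item \emph{The dust model}, with parameter $p\in(0,\frac12]$. Here $w=0$. Each point independently carries two marks with probability $p$, and one mark otherwise.
\end{itemize}
A point is \emph{alive} while it has a mark, and is \emph{killed} when it loses the last one. The walk starts at $S_0=(0,0)$. At time $n+1$ it jumps to the nearest live point $S_{n+1}\neq S_n$, for the Euclidean distance, and takes one mark from it on arrival. Almost surely there are no ties.

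We identify points with their abscissae, write $x_n$ for the abscissa of $S_n$, and take all logarithms in base $2$. Let $e_n^-<0<e_n^+$ be the two live points adjacent to the origin at time $n$. Define
\[
\C_n=\#\{j<n: x_jx_{j+1}<0\},\qquad
\tau(r)=\inf\{n: e^-_n<-r,\ e_n^+>r\}.
\]
There is $\varepsilon_0>0$ such that the following three theorems hold for the strip with $w\leq\varepsilon_0$ and for the dust model with $p\leq\varepsilon_0$.

\begin{theorem}\label{thm1}
As $n\to\infty$,
\[
\frac{\C_n}{\log\log\log n}\to1\quad\text{a.s.},\qquad
\frac{\C_n-\log\log\log n}{\sqrt{\log\log\log n}}\to\mathcal N\big(0,\tfrac13\big)\quad\text{in law}.
\]
\end{theorem}

\begin{theorem}\label{thm2}
Almost surely, $\tau(r)$ is finite for all $r$, and
\[
\limsup_{r\to\infty}\frac{\log\tau(r)}{\log^4r}=\frac18,
\qquad
\liminf_{r\to\infty}\frac{\log\tau(r)}{\log r}=1 .
\]
\end{theorem}

Let $\E=\{e_n^-,e_n^+:n\geq0\}$ be the set of successive endpoints of the cleared interval.

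\begin{theorem}\label{thm3}
There is a deterministic sequence $\Lambda_k\to\infty$ with
\begin{equation}\label{eq:scales}
\log\Lambda_{k+1}\sim\tfrac18\log^4\Lambda_k
\end{equation}
such that the random closed set $\E/\Lambda_k$ converges in law to $\Pi\cup\{0\}$, where $\Pi$ is a Poisson process of intensity $1$ on $\RR$.
\end{theorem}

Smallness of the parameter is used only to verify a finite-size condition at one scale, in Claim~\ref{cl:base}. We do not know whether the theorems hold for all parameters. In the simulations of~\cite{Boyer} there is one width at which the crossing probability at step $n$ stays of order $1/n$ over several decades, so exceptional values may exist.

\section{Proofs}

Let $\Pi$ be a Poisson process of intensity $1$ on $\RR$ with single marks. Its greedy walk from $0$ will be called the \emph{plain walk}. Let $\epsilon(\Pi)$ be the sign of its first step, $\chi(\Pi)$ its total number of crossings, and $\sigma(\Pi)$ its eventual sign. The mean of $\chi$, together with related independence properties, is due to Gabrysch~\cite{G1}. We derive what we need from the explorer description in~\cite{RST}.

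\begin{lemma}\label{le:plain}
The variable $\chi(\Pi)$ is a sum of independent Bernoulli variables with parameters $2^{-j}$, $j\geq2$. The plain walk crosses the origin after having left $[-k,k]$ with probability at most $e^{-k}$. The probability that at some step its distances to the nearest live points on its two sides differ by less than $\delta$ is $O(\delta)$.
\end{lemma}

\begin{proof}
The union of the balls searched in the first $j$ steps is an interval containing $0$, with the walk at one end. Let $A_j$ be its length. Given the past, the two candidates for the next step are at distances $\xi$ and $A_j+\xi'$, with $\xi,\xi'$ independent standard exponentials. Hence the increments $A_{j+1}-A_j$ are independent standard exponentials. For $j\geq1$ there is no crossing if $A_{j+1}\leq2A_j$, and otherwise an independent fair coin decides. The ratios $A_j/A_{j+1}$ are independent with laws $\mathrm{Beta}(j,1)$, which proves the first statement. Given the past, a crossing has probability at most $e^{-A_j}$, and a near tie has probability $O(\delta e^{-A_j})$. Finally, $\sum_{j\geq1}\EE[e^{-A_j};A_j>k]=e^{-k}$ for all $k\geq 0$.
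\end{proof}

All three theorems are consequences of the next statement.

\begin{proposition}\label{prop:main}
There are a deterministic sequence $\Lambda_k\to\infty$ satisfying~\eqref{eq:scales} and, on an enlarged probability space, independent copies $\Pi_k$ of $\Pi$ and times $\theta_k$ with the following properties. Almost surely $\log\theta_k\sim1.3\log\Lambda_k$, and for all large $k$:
\begin{enumerate}[(a)]
\item $\C_{\theta_k}-\C_{\theta_{k-1}}=K_k:=1+\mathbf 1\{\epsilon(\Pi_k)=\sigma(\Pi_{k-1})\}+\chi(\Pi_k)$;
\item $\tau(\Lambda_k/2k^2)\leq\Lambda_k^{1+o(1)}$ and $\tau(3k\Lambda_k)\geq\Lambda_{k+1}^{1-o(1)}$;
\item every point of $[-k,k]$ that belongs to one of the sets $\E/\Lambda_k$ and $\Pi_k\cup\{0\}$ is within $\Lambda_k^{-1/2}$ of the other.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorems~\ref{thm1}, \ref{thm2} and~\ref{thm3}]
By symmetry, $\epsilon(\Pi_k)$ is uniform and independent of $\chi(\Pi_k)$. So the $K_k$ are i.i.d., and each is a sum of independent Bernoulli variables with parameters $2^{-j}$, $j\geq0$. Their mean is $2$ and their variance is $\frac23$. By~\eqref{eq:scales}, $\log\log\Lambda_{k+1}=4\log\log\Lambda_k+O(1)$, so $4^{-k}\log\log\Lambda_k$ has a positive limit. Thus $\log\log\log\theta_k-2k$ converges a.s.\ to a constant. Theorem~\ref{thm1} follows from~(a), the monotonicity of $\C_n$, and the law of large numbers and central limit theorem for $(K_k)$.

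Put $r_k=\Lambda_k/2k^2$. For $r\in[r_{k-1},r_k]$, part~(b) gives
\[
\log\tau(r)\leq(1+o(1))\log r_k\leq(\tfrac18+o(1))\log^4r .
\]
The second half of~(b) shows that $\frac18$ is attained along $r=3k\Lambda_k$. Since $\tau(r)\geq r$ for large $r$, the lower limit in Theorem~\ref{thm2} equals $1$, and it is attained along $r_k$. Theorem~\ref{thm3} follows from~(c).
\end{proof}

The rest of the paper proves Proposition~\ref{prop:main}.

\medskip
\textit{Local events.}
If $z\neq S_n$ is alive at time $n$, then
\begin{equation}\label{eq:greedy}
|x_{n+1}-x_n|\leq|z-x_n|+w,\qquad\text{hence}\qquad (x_{n+1}-z)^\pm\leq2(x_n-z)^\pm+w .
\end{equation}
In particular the walk cannot overshoot a live point by more than $w\leq1$. Set $T_y=\inf\{n:x_n\geq y\}$ and $M_n=\max_{j\leq n}x_j$. In the dust model, a walk coming from the left visits the point $z$ at time $T_z$. So in both models,
\begin{equation}\label{eq:kill}
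\text{for a walk started to the left of $z$, any visit to $z$ after time $T_z$ kills $z$.}
\end{equation}

Let $I=[a,b)$. An \emph{$I$-walk} is a greedy walk started at an abscissa less than $a$, in any configuration of the same model that agrees with $\omega$ on $I$. The configuration must be locally finite, unbounded to the right and have distinct abscissae; ties are broken arbitrarily. An $I$-walk is an $I'$-walk for all $I'\subset I$, and the true walk is an $I$-walk if $a>0$. Statements about every $I$-walk at time $T_y$ concern those with $T_y<\infty$. If there are no points to the left of $I$, all $T_y$ are finite.

Events that quantify over $I$-walks depend only on the restriction of $\omega$ to $I$, and we say they are \emph{determined by} $I$. They are built from projections of Borel sets, so they are measurable for the completed law. We use the following ones.
\begin{itemize}
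\item $[a,b)$ is \emph{swept} if it has a point in $[a,a+10]$ and, for every $[a,b)$-walk, none of its points is alive at time $T_b$. Let $\alpha(t)$ be the probability that $[0,t)$ is swept.
\item $[a,b)$ is \emph{anchored} if it has a point $m\in[a+8,a+10]$, the \emph{anchor}, with the following property. Every $[a,b)$-walk whose configuration has a point in $[b,b+10]$ stays in $[a,b)$ during $[T_a,T_b)$, and $m$ is the only point of $[a,b)$ alive at time $T_b$. Let $\beta(t)$ be the probability that $[0,t)$ is anchored.
\item For $y\in\ZZ$, the event $\sB_\rho(y)$ holds if for some $[y-\rho,y+\rho)$-walk a point of $[y,y+1)$ is alive at time $T_{y+\rho/2}<\infty$. The event $\sB^*_\rho(y)$ is defined with ``every'' in place of ``some''.
\end{itemize}

\begin{lemma}\label{le:glue}
If $[0,t)$ is anchored, $[t,t+t')$ is swept and $32\leq t'\leq t-22$, then $[0,t+t')$ is anchored. In particular $\beta(3t/2)\geq\beta(t)\alpha(t/2)$ for $t\geq64$.
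\end{lemma}

\begin{proof}
There is a point in $[t,t+10]$, so the anchoring of $[0,t)$ applies. Suppose there is also one in $[t+t',t+t'+10]$. Before time $T_{t+t'}$, steps from $[t,t+t')$ then have horizontal length at most $t'+11<t-10$. They cannot reach the anchor or anything to its left.
\end{proof}

Let $\rho\geq2$ and let $\sE(y)$, $y\in\ZZ$, be events determined by $[y-\rho,y+\rho)$. Put $t_j=(2^{j+4}-8)\rho$. The \emph{rungs} for a length $L\geq32\rho$ are the intervals
\[
[t_j,\,2t_j+6\rho]=[t_j,\,t_{j+1}-2\rho],\qquad j\geq0,\quad 2^{j+5}\rho\leq L .
\]
There is a \emph{left $\sE$-ladder of length $L$ at $y$} if every rung contains an integer $i$ such that $\sE(y-i)$ holds. This event is determined by $[y-L,y-7\rho)$. \emph{Right} ladders are defined with $\sE(y+i)$.

Different rungs give independent events. So if $\PP(\sE(y))\leq1/Z$ for all $y$, a ladder has probability at most $\prod_j(2^{j+4}\rho/Z)$. When $\rho\to\infty$ and $\log\rho=o(\log Z)$, this is at most
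\begin{equation}\label{eq:ladder}
Z^{-\frac1{20}\log\rho}\quad\text{for }L=\rho^{1.1},
\qquad\qquad
2^{-(\frac12-o(1))\log^2Z}\quad\text{for }L=Z .
\end{equation}
The matching lower bounds will come from the fact that, if $\eta\to0$ and $Z\to\infty$,
\begin{equation}\label{eq:product}
\prod_{j\geq0}\min\{1,(2-\eta)^j/Z\}=2^{-(\frac12+o(1))\log^2Z}.
\end{equation}

\begin{lemma}\label{le:retreat}
Let $y\in\ZZ$ and consider a $[y-L,y-7\rho)$-walk. Suppose that a point $z\in[y,y+1)$ is alive at a time $n\geq T_{z-2\rho}$ with $x_n\leq z-L$. Suppose also that $z$ is still unvisited, or that there is a point in $(z,z+2\rho]$. Then there is a left $\sB_\rho$-ladder of length $L$ at $y$.
\end{lemma}

\begin{proof}
Let $d_i=(z-x_i)^+$ for $T_{z-2\rho}\leq i\leq n$. This sequence starts at most at $2\rho$, ends at least at $L$, and satisfies $d_{i+1}\leq2d_i+2\rho$. Indeed, if $S_i\neq z$ this follows from~\eqref{eq:greedy}. If $S_i=z$, we are in the dust model, $i=T_z$, and the point in $(z,z+2\rho]$ is alive.

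Fix a rung. The first $d_i$ that exceeds $t_j+1$ is at most $2t_j+2+2\rho$, so $y-\lfloor x_i\rfloor$ lies in the rung. The point $S_i$ was alive at time $T_{z-2\rho}$, so $\sB_\rho(\lfloor x_i\rfloor)$ holds.
\end{proof}

\medskip
\textit{The induction hypothesis.}
Write $\lambda=\log s$. For a constant $\kappa\geq3$, let $\sH(s)$ be the statement that
\[
\PP(\sB_s(0))\leq2^{-\lambda^2/\kappa},\qquad
\beta(t)\geq2^{-\kappa\lambda^2}\ \text{ for }64\leq t\leq s^{10},\qquad
\alpha(s)\geq1/s .
\]

\begin{claim}\label{cl:base}
There is an absolute constant $\kappa$ such that, for every $s_*$, if the parameter is small enough then $\sH(s)$ holds for some $s\geq s_*$.
\end{claim}

\begin{proof}
Define $s$ by $\lambda^2=\log(1/p)$ in the dust model and by $s=w^{-1/20}$ in the strip. If $z$ has one mark and there is no point in $(z,z+w]$, a walk coming from the left kills $z$ at time $T_z$. Since $ps^{10}$ and $ws^{10}$ tend to $0$, we get $\alpha(t)\geq\frac12$ for $32\leq t\leq s^{10}$.

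In the dust model, $\sB_s(0)$ requires a double mark in $[0,1)$, so it has probability at most $p=2^{-\lambda^2}$. In the strip, by~\eqref{eq:greedy}, it requires a point $z\in[0,1)$ and a point in each interval $z+((2^j-1)w,(2^{j+1}-1)w]$ with $2^jw\leq1$. The expected number of such $z$ is at most $\prod_{2^jw\leq1}2^jw\leq2^{-\lambda^2}$.

By Lemma~\ref{le:glue}, it remains to show that $\beta(t)\geq2^{-O(\lambda^2)}$ for $64\leq t\leq96$. In the dust model, ask that $[0,t)$ contain a double point in $[8.9,9]$, a single point in $[j,j+0.1]$ for each integer $11\leq j\leq t-1$, and nothing else. The interval is then anchored, and the probability is at least a constant times $p$.

In the strip, set $u_0=-w/4$, $u_1=w/4$, $u_2=3w/4$, and $u_{j+1}=u_j+\frac12\min\{u_j,1\}$ for $j\geq2$. Ask for one point $m$ within distance $w/100$ of $(9,w)$, one point $v_j$ within distance $w/100$ of $(9+u_j,0)$ whenever $9+u_j\leq t-1$, and no other point in $[0,t)$. From a negative abscissa, the nearest of these is $v_0$, since heights change the distances by at most $w/16$. From $v_j$, the nearest live point is $v_{j+1}$. From the last $v_j$, any point of $[t,t+10]$ is nearer than $m$. So $m$ is an anchor. We have prescribed $O(\log\frac1w)$ points, each at a cost of order $w$, and the probability is $2^{-O(\lambda^2)}$.
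\end{proof}

Fix this $\kappa$ and assume $\sH(s)$ with $s$ large. From now on $c,C$ are absolute positive constants, and $o(1)$ refers to $s\to\infty$, uniformly in the parameter. Define
\begin{gather*}
g=s^{1.1},\qquad h=s^3,\qquad H=2^{\lambda^{5/2}},\qquad G=H^{1.1},\qquad\eta=1/\lambda,\\
U=1/\PP(\sB_h(0)),\qquad V=2^{\frac12\log^2U},\qquad W=2^{\frac12\log^2V}.
\end{gather*}
We have $\sB_h(0)\subset\sB_s(0)$. Also, if $[0,h)$ is anchored and $[h,h+10]$ contains a point, then $\sB_h(y)$ holds for some $y\in\{8,9,10\}$. Therefore
\begin{equation}\label{eq:U}
\beta(h)/6\leq1/U\leq\PP(\sB_s(0)).
\end{equation}
The logarithms of $s,U,H,V,W$ thus have respective orders $\lambda,\lambda^2,\lambda^{5/2},\lambda^4,\lambda^8$. Our aim is to deduce $\sH(V^{1.1})$.

Call an interval \emph{dense} if each of its subintervals of length $s$ contains a point. Call $[a,b)$ \emph{calm} if it is dense and there is no left $\sB_s$-ladder of length $g$ at any integer of $[a-1,b+s]$. By~\eqref{eq:ladder}, for $b-a\geq s$ the failure of calmness is covered by $O(b-a)$ events of probability at most $2^{-c\lambda^3}$. Each of them is determined by a subinterval of $[a-2g,b)$ of length at most $g$.

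\begin{lemma}\label{le:calm}
Let $[a,b)$ be calm, and consider an $[a-2g,b)$-walk whose configuration has a point in $[b,b+s]$.
\begin{enumerate}[(i)]
\item If $z\in[a,b)$ is alive at a time $n\geq T_{z-2s}$, then $x_n>z-g$.
\item If $T_a\leq n<T_b$, then $x_n>M_n-g$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{le:retreat} with $\rho=s$ and $L=g$. In~(i) there is a point in $(z,z+2s]$. In~(ii) take for $z$ the first point to the right of $M_n$. It is unvisited, and $z\leq\min\{M_n+2s,b+s\}$.
\end{proof}

The next claim is the comparison between ``some'' and ``every''.

\begin{claim}\label{cl:match}
$\PP(\sB_h^*(0))\geq1/(2U)$.
\end{claim}

\begin{proof}
Say that there is a \emph{lone point at $b$} if $[b,b+3)$ contains exactly one point and this point lies in $[b,b+1)$. A walk coming from the left is at this point at time $T_b$. Call an integer $b$ a \emph{gate} if there is a lone point at $b$, the interval $[b-s,b)$ is swept, and $\sB_s(y)$ fails for all integers $y\in[b-2g,b-s]$. This event is determined by $[b-3g,b+3)$ and has probability at least $c/s$ by $\sH(s)$. Hence, outside an event of probability $2^{-c\lambda^3}$, there is a gate $b\in[-h/2,-h/4]$ and $[-h/2,h)$ is calm.

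In that case, consider any $[-h,h)$-walk. At time $T_b$ it is at the lone point, and nothing is alive in $[b-g,b)$. By Lemma~\ref{le:calm}(ii) and~\eqref{eq:greedy}, it stays in $[b,h)$ during $[T_b,T_{h/2}]$. Its path in this period is therefore the greedy path in the restriction of $\omega$ to $[b,h)$, and is the same for all these walks. So $\sB_h(0)$ implies $\sB^*_h(0)$. It remains to note that $2^{-c\lambda^3}=o(1/U)$.
\end{proof}

\medskip
\textit{From $U$ to $V$.}
We first construct long backward excursions.

\begin{claim}\label{cl:sweep}
$\alpha(t)\geq V^{-1-o(1)}$, uniformly for $32\leq t\leq H^3$.
\end{claim}

\begin{proof}
For $t\leq1000$, a configuration with only one point, carrying one mark, gives $\alpha(t)\geq c$. For larger $t$ we work in $[-t,0)$, and we always ask for a point in $[-t,-t+10]$, at constant cost.

Let $\ell_j=256(3/2)^j$. For $\ell=\ell_i$ with $i\geq1$, call $[-\ell,0)$ a \emph{seed} if two conditions hold. First, $[-\ell_0,0)$ contains exactly one point $m_0$, which has one mark and lies in $-\ell_0+[8,10]$. Second, for $1\leq j\leq i$ the interval $[-\ell_j,-\ell_{j-1})$ is anchored, with anchor $m_j$. If $\ell\leq s^{10}$, a seed has probability at least $2^{-C\lambda^3}=V^{-o(1)}$.

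A $[-t,0)$-walk that enters a seed runs through it to $m_0$, leaving only the anchors. It then kills $m_1,\dots,m_i$ in consecutive steps, by~\eqref{eq:greedy} and~\eqref{eq:kill}, because $m_j-m_{j+1}+1\leq\ell_j/2+3<|m_j|$. Let $n_*$ be the time at which it kills $m_i$, and let $v=x_{T_0-1}$. Then $v\leq-\ell+10$. Applying~\eqref{eq:greedy} to the jump from $v$, and~\eqref{eq:kill} to $v$ itself, we get
\begin{equation}\label{eq:ball}
\text{no point of }(2v+1,0)\cap[-t,0)\text{ is alive at time }T_0 .
\end{equation}
For $t\leq s^9$ we choose $\ell\in[0.6t,0.9t]$, and~\eqref{eq:ball} shows that $[-t,0)$ is swept.

For $t>s^9$, choose $\ell\in[s^7,2s^7]$ and set $d_j=(2-5\eta)^j\ell$. There is $N\leq C\lambda^{5/2}$ with $(1+2\eta)d_N\leq t\leq(2-\eta)d_N$. For $1\leq j\leq N$, let $E_j$ be the event that $\sB_h^*(y_j)$ holds for some integer $y_j\in[-(1+\eta)d_j,-d_j]$. These events and the seed are determined by intervals more than $g$ apart. Using disjoint windows and Claim~\ref{cl:match},
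\[
\PP(E_j)\geq\tfrac12\min\{1,(2-5\eta)^j/U\}.
\]
By~\eqref{eq:product}, the seed, the point near $-t$ and all the $E_j$ occur with probability at least $V^{-1-o(1)}$. We ask in addition that $[-t+h,-\ell)$ be calm. Each of the $O(t)$ events covering the failure of calmness is determined by an interval that meets the range of at most one $E_j$, and meets neither the seed nor $[-t,-t+10]$. So the conditional probability of failure is at most $CtU2^{-c\lambda^3}=o(1)$.

We check that these conditions make $[-t,0)$ swept. Take a $[-t,0)$-walk with $T_0<\infty$. Some point $z_j\in[y_j,y_j+1)$ is alive at time $T_{y_j+h/2}$. By Lemma~\ref{le:calm}(ii) it is still alive at time $T_{-\ell}$, hence at time $n_*$.

We show by induction that $v\leq-d_j+2g$, which is known for $j=0$. If it holds for $j-1$, then $2v+1<-(1+\eta)d_j$. By~\eqref{eq:ball}, $z_j$ is killed at some time in $(n_*,T_0)$. At that time nothing is alive in the seed, nor in $[z_j+g,-\ell)$, by Lemma~\ref{le:calm}(i). Thus $v<z_j+g$, which completes the induction. For $j=N$ we obtain $2v+1<-t$, and~\eqref{eq:ball} concludes.
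\end{proof}

We turn to the opposite bound. For $a\in\ZZ$, call $[a,a+3U)$ a \emph{post} if $[a,a+h)$ is anchored, there is a lone point at $a+h$, and $[a+h,a+3U)$ is calm. This event is determined by $[a,a+3U)$, and its probability is at least $c\beta(h)-CU2^{-c\lambda^3}\geq2^{-C\lambda^2}$. So an interval of length $H/4$ contains a post with probability at least $1-e^{-\sqrt H}$.

Let $\sL(y)$ be the event that there is a left $\sB_h$-ladder of length $U$ at $y$. Say that the integer $y$ is \emph{flagged}, and write $\sF(y)$, if at least one of the following holds:
\begin{itemize}
\item $[y-H,y+H)$ is not dense;
\item $[y-H/2,y-H/4)$ contains no post;
\item $\sL(y')$ holds for some integer $y'\in[y-H/2,y]$.
\end{itemize}
The event $\sF(y)$ is determined by $[y-H,y+H)$, and by~\eqref{eq:ladder},
\begin{equation}\label{eq:flag}
\PP(\sF(y))\leq V^{-1+o(1)}.
\end{equation}

\begin{lemma}\label{le:post}
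\begin{enumerate}[(i)]
\item Let $m$ be the anchor of a post contained in a dense interval $I$. Suppose an $I$-walk kills $m$, and let $z$ be the first live point to the right of $m$ at that time. If $z+s\in I$, then $\sL(\lfloor z\rfloor)$ holds.
\item Suppose that, at some time of a $[y-H,y+H)$-walk, there is a live point in $[y,y+1)$ and none in $[y-H/2,y)$. Then $y$ is flagged.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $a$ be the left end of the post. The time $n$ at which $m$ is killed exceeds $T_{a+h}$, so $z\geq a+h$. The interval $[z-s,z)$ contains a point, which is dead, so $n\geq T_{z-2s}$. Since $x_n=m<z-g$, Lemma~\ref{le:calm}(i) applied to $[a+h,a+2U)$ gives $z\geq a+2U$. Now use Lemma~\ref{le:retreat} with $\rho=h$ and $L=U$.

(ii) We may assume that $[y-H,y+H)$ is dense and that $[y-H/2,y-H/4)$ contains a post. Its anchor has been killed, and~(i) applies with some $z<y+1$.
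\end{proof}

\medskip
\textit{From $V$ to $W$.}
The next lemma says that a point can survive behind a long empty interval only with the help of a ladder of flags.

\begin{lemma}\label{le:strand}
Let $L\geq32H$ and $a<u$. Suppose that at some time $n$ an $[a,u+L)$-walk has $x_n\geq u+L$, no live point in $[u,u+L)$, and a live point in $[a,u)$. Then there is a right $\sF$-ladder of length $L$ at some integer of $(a-1,u)$.
\end{lemma}

\begin{proof}
Let $z$ be the last point of $[a,u)$ alive at time $n$, and $y=\lfloor z\rfloor$. Let $f_i$ be the first point to the right of $z$ alive at time $i$. Then $f_{n-1}\geq z+L$.

Suppose $f_i>f_{i-1}$ with $i<n$, so that $S_i=f_{i-1}$. Let $i'\in(i,n]$ be the next time the walk is to the right of $z$. By~\eqref{eq:kill}, $z$ is not visited during $[i,n]$. Hence~\eqref{eq:greedy} gives
\[
f_i-z\leq x_{i'}-z\leq2(x_{i'-1}-z)^++1\leq2(f_{i-1}-z)+1 .
\]
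Fix a rung, with $\rho=H$. If $f_0-z>t_j+1$, then $y+\lceil t_j\rceil$ is flagged because its window is not dense. Otherwise, the first $f_i-z$ that exceeds $t_j+1$ is at most $2t_j+3$. Then $\lfloor f_i\rfloor-y$ lies in the rung, and $\lfloor f_i\rfloor$ is flagged by Lemma~\ref{le:post}(ii).
\end{proof}

By~\eqref{eq:ladder} and~\eqref{eq:flag}, a right $\sF$-ladder at a given integer has probability at most $V^{-100}$ if its length is $G$, and at most $W^{-1+o(1)}$ if its length is $V$. Put
\[
\bar V=HG/\alpha(G)\leq V^{1+o(1)}.
\]

\begin{claim}\label{cl:step}
Let $s'=V^{1.1}$. Then $\sH(s')$ holds, and the value $V'$ associated with $s'$ satisfies $\log V'=(\frac18+o(1))\log^4V$.
\end{claim}

\begin{proof}
By Lemma~\ref{le:strand}, $[0,t)$ is swept as soon as $[t-G,t)$ is swept, $[0,10]$ contains a point, and there is no right $\sF$-ladder of length $G$ at any integer of $[0,t]$. With Claim~\ref{cl:sweep}, this gives $\alpha(t)\geq V^{-1-o(1)}$ for all $32\leq t\leq V^{11}$. In particular $\alpha(s')\geq1/s'$. Trying disjoint intervals of length $G$, we also get, for $H^3\leq t\leq V^{11}$,
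\begin{equation}\label{eq:free}
\PP\big([0,t')\text{ is swept for some }t'\in G\ZZ\cap[(1-2\eta)t,(1-\eta)t]\big)\geq c\min\{1,t/\bar V\}.
\end{equation}

Apply~\eqref{eq:free} with $t=2V$ in disjoint subintervals of $[1,s'/2)$. With probability at least $1-\exp(-V^{0.1-o(1)})$, one of them contains a swept interval of length at least $V$. In that case, by Lemma~\ref{le:strand}, $\sB_{s'}(0)$ forces a right $\sF$-ladder of length $V$ at some integer of $[0,s']$. Therefore
\begin{equation}\label{eq:upper}
\PP(\sB_{s'}(0))\leq W^{-1+o(1)}.
\end{equation}

For $64\leq t\leq H^4$, repeated use of Lemma~\ref{le:glue} gives $\beta(t)\geq2^{-\kappa\lambda^2}V^{-C\log H}=W^{-o(1)}$. For $H^4\leq t\leq V^{11}$, start by asking that $[0,u_0)$ be anchored, where $u_0=H^3$. As long as $u_j<t/4$, look for the smallest $t'\in G\ZZ\cap[(1-2\eta)u_j,(1-\eta)u_j]$ such that $[u_j,u_j+t')$ is swept, and put $u_{j+1}=u_j+t'$. The event $\{u_j=u\}$ is determined by $[0,u)$, so~\eqref{eq:free} bounds the conditional probability of success at each step. Moreover $u_j\geq(2-2\eta)^j$.

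After at most $C\log V$ successes we reach $u_j\in[t/4,t/2)$. We then cut $[u_j,t)$ into six equal intervals and ask that each be swept. By Lemma~\ref{le:glue}, $[0,t)$ is anchored, and~\eqref{eq:product} gives
\begin{equation}\label{eq:lower}
\beta(t)\geq W^{-1-o(1)}\qquad\text{for }64\leq t\leq V^{11}=(s')^{10}.
\end{equation}
Since $\log W=(\log s')^2/2.42$ and $\kappa\geq3$, this proves $\sH(s')$. Inserting~\eqref{eq:upper} and~\eqref{eq:lower} into~\eqref{eq:U} at scale $s'$ gives $U'=W^{1+o(1)}$, and the formula for $V'$ follows.
\end{proof}

\medskip
\textit{The Poisson process at scale $V$.}
The estimates so far locate $\E$ only up to factors $V^{o(1)}$. To count crossings we need to decide locally where its points are. Let $D=\lceil V^{0.4}\rceil$ and consider the \emph{blocks} $Q_i=[iD,(i+1)D)$, $i\geq1$.

Call a block $Q$ \emph{framed} if its initial and final subintervals of length $H$ each contain a post. Let $m$ and $m'$ be the anchors of its leftmost and rightmost posts. A $Q$-walk is \emph{tame} if it kills $m$ and, in case it kills $m'$ earlier, nothing is alive in $(m',m'+2D]$ when $m'$ is killed. Call $Q$ \emph{active} if it is framed and, for some tame walk, a point of $(m,m']$ is alive when $m$ is killed. The blocks are active independently, with a common probability $q$.

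\begin{claim}\label{cl:active}
If $Q$ is active, then for every tame walk a point of $(m,m']$ is alive when $m$ is killed. Every active block contains a flagged integer, and $q=DV^{-1+o(1)}$.
\end{claim}

\begin{proof}
Let $a,a'$ be the left ends of the two posts. At time $T_{a+h}$ every $Q$-walk is at the same lone point, and $m$ is the only live point of $[a,a+h)$. From then until it kills $m$ or reaches the lone point at $a'+h$, it stays in $Q\cap[m,\infty)$, by~\eqref{eq:greedy}. So this part of the path is the same for all $Q$-walks.

If $m$ is killed first, then $m'$ is alive at that time, for all $Q$-walks. Otherwise the walk stays to the right of $m'$ until it kills $m'$, and the marks in $[m,m')$ do not change meanwhile. A tame walk then stays in $[m,m']$ until it kills $m$, since its steps have horizontal length at most $D+1$. This last part of the path is the same for all tame walks, which proves the first statement.

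A block that is not dense contains a flagged integer. So does a dense active block, by Lemma~\ref{le:post}(i). Thus $q\leq DV^{-1+o(1)}$. Conversely, suppose that $Q$ is framed, has a swept interval of length $G$ in its middle third, and has no right $\sF$-ladder of length $G$ at any of its integers. This has probability at least $DV^{-1-o(1)}$. By Lemma~\ref{le:strand}, a $Q$-walk with no points to the left of $Q$ then kills $m$ before it reaches $m'$. So $Q$ is active.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Take $s_1$ large from Claim~\ref{cl:base}, and let $s_{k+1}=V_k^{1.1}$. A subscript $k$ refers to the quantities associated with $s_k$, and is omitted when there is no ambiguity. By Claim~\ref{cl:step}, $\sH(s_k)$ holds for all $k$. Define
\[
1-e^{-D_k/\Lambda_k}=q_k,\qquad R_k=V_k^{1.3},\qquad\theta_k=\inf\{n:|x_n|\geq R_k\}.
\]
Then $\Lambda_k=V_k^{1+o(1)}$, which gives~\eqref{eq:scales}. Each $\theta_k$ is finite, since a point is visited at most twice.

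On the negative half-line we use the mirror images of all the notions above. With additional randomness, construct a unit Poisson process $\Pi_k$ such that, for $1\leq i\leq2R/D$, the block $\pm Q_i$ is active if and only if it meets $\Lambda\Pi_k$. Different values of $k$ involve disjoint parts of $\omega$, so the $\Pi_k$ can be taken independent.

Let $\G_k$ be the event that the following conditions hold, together with the mirror images of the first three.
\begin{enumerate}[(G1)]
\item $[0,3R)$ is dense, and $[3g,3H)$ is calm. There is no right $\sF$-ladder of length $G$ at any integer of $[0,3R]$.
\item In $[0,3R)$, every interval of length $H$ contains a post, and every interval of length $\bar V$ contains a swept interval of length $G$.
\item The flagged integers of $[H,3R]$ are at least $\sqrt V$, and at distance at least $H^2$ from $D\ZZ$. Any two of them are at distance at most $2H$ or at least $\sqrt V$.
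\item $\Pi_k$ has no point in $[-k^{-2},k^{-2}]$ and has points in both intervals $\pm(k,2k)$. The points of $\Lambda\Pi_k\cap[-3R,3R]$ are more than $D$ apart. The plain walk on $\Pi_k$ makes no crossing after leaving $[-k,k]$, and its two candidate distances always differ by at least $5D/\Lambda$.
\end{enumerate}
The first two conditions fail with probability at most $2^{-c\lambda^3}$. Flags more than $2H$ apart are independent, so by~\eqref{eq:flag} the third fails with probability at most
\[
\big(\sqrt V+RH^2/D\big)V^{-1+o(1)}+R\sqrt V\,V^{-2+o(1)}=V^{-0.1+o(1)}.
\]
The fourth fails with probability $O(k^{-2})$, by Lemma~\ref{le:plain}. So almost surely $\G_k$ holds for all large $k$, and we work with such $k$.

By (G1), (G2) and Lemma~\ref{le:strand},
\begin{equation}\label{eq:front}
M_n-\bar V\leq e_n^+\leq M_n+s\leq R+3s\qquad\text{for }n\leq\theta_k,
\end{equation}
and symmetrically on the left. By time $\theta_k$ the walk has therefore cleared $(0,R/2)$ or $(-R/2,0)$, and it has visited each point of $(-R,R)$ at most twice. Hence $\log\theta_k\sim\log R_k\sim1.3\log\Lambda_k$.

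\emph{Step 1: the endpoint visits exactly the active blocks.}
If $2H\leq e_n^+\leq2R$, then $\lfloor e_n^+\rfloor$ is flagged, by Lemma~\ref{le:post}(ii). Let $Q\subset[0,2R]$ be a block containing a flagged integer. It is framed by (G2), and by (G3) its flagged integers lie in $(m+G,m'-1)$.

If the true walk kills $m'$, then by Lemma~\ref{le:post}(i) the first live point $z>m'$ at that time is at least $3R-s$, or has $\lfloor z\rfloor$ flagged. In the latter case (G3) puts $\lfloor z\rfloor$ at distance at least $\sqrt V$ from the flags in $Q$. In both cases $z>m'+2D$. So the true walk is tame for $Q$, provided it kills $m$. It follows that any block of $[0,2R]$ containing some $e^+_n$ is active.

Conversely, let $Q\subset[0,2R]$ be active, and suppose that $e^+$ is eventually to the right of $Q$. By Claim~\ref{cl:active}, when $m$ is killed the first live point $z>m$ satisfies $z\leq m'$. By Lemma~\ref{le:post}(i), $\lfloor z\rfloor$ is flagged, so $z>m+G$. Let $n$ be the next time the walk is to the right of $m$. Then $x_n\geq z$, so by Lemma~\ref{le:strand} and (G1) nothing is alive in $(0,m)$. Thus $e^+_{n-1}=z\in Q$.

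Call $(0,2H)$ and the active blocks the \emph{zones} on the right, and define those on the left symmetrically. We have shown that, up to time $\theta_k$, each of $e^+$ and $e^-$ runs through its zones in order without skipping any.

\emph{Step 2: the first crossing.}
By symmetry, assume $x_{\theta_{k-1}}>0$. By~\eqref{eq:front} at level $k-1$, at time $\theta_{k-1}$ we have
\[
|e^\pm|\leq2R_{k-1}<H_k,\qquad e^+\geq R_{k-1}/2>3V_{k-1}^{1.21}=3g_k .
\]
Let $n_1$ be the first time at which $e^+\geq2H$. For $\theta_{k-1}\leq n<n_1$, Lemma~\ref{le:calm}(i) with $z=e_n^+$ shows that $x_n>0$. By~\eqref{eq:front}, the walk stays below $2H+\bar V$ in this period, so $n_1<\theta_k$. At time $n_1$ it is in $(0,2H)$, while $e^+\geq\sqrt V$ and $e^->-H$. Its next step is therefore a crossing.

\emph{Step 3: the later crossings.}
Suppose that $n<\theta_k$, $x_n>0$ and $e_n^-\leq-\sqrt V$. A crossing would have horizontal length at least $x_n+\sqrt V$.

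If $e_n^+$ is in the same zone as $e^+_{n-1}$, there is no crossing. Indeed, $e_n^+\leq e^+_{n-1}+D\leq x_n+D$, and we can use~\eqref{eq:greedy} with $z=e_n^+$ unless $e_n^+=S_n$. In that case the walk is making its first visit to a double point, and there is a live point within distance $s$.

If instead $e^+$ changes zone at time $n$, then $S_n=e^+_{n-1}$. The walk moves to the side of the nearer of $e_n^-$ and $e_n^+$, provided their distances from $x_n$ differ by more than $1$. The same statements hold with the two sides exchanged.

So after the first crossing the walk stays on the left until the time $n_2$ at which $e^-$ leaves $(-2H,0)$, and $n_2<\theta_k$ by~\eqref{eq:front}. At time $n_2$ it is within $2H$ of the origin, and $e^\pm$ lie in the blocks of the two points of $\Lambda\Pi_k$ adjacent to $0$. From then on it chooses a side only at changes of zone. Each of the two distances it compares is within $2D$ of the corresponding distance for the plain walk on $\Lambda\Pi_k$. By (G4) and induction, the two walks make the same choices.

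At time $\theta_k$ one of $|e^\pm|$ exceeds $R/2$. The plain walk on $\Pi_k$ has thus been followed beyond its exit from $[-k,k]$, and so beyond its last crossing. In particular $x_{\theta_k}$ has sign $\sigma(\Pi_k)$. The crossings between $\theta_{k-1}$ and $\theta_k$ are the one at time $n_1$, one at time $n_2$ if $\epsilon(\Pi_k)$ is the sign of $x_{\theta_{k-1}}$, and $\chi(\Pi_k)$ others. This proves~(a).

\emph{Step 4: clearing times.}
Up to time $n_2$ the walk stays within $2H+\bar V$ of the origin, so $n_2\leq\Lambda_k^{1+o(1)}$. By (G4), at that time $|e^\pm|\geq\Lambda_k/k^2-D>\Lambda_k/2k^2$. This is the first half of~(b).

The plain walk on $\Pi_k$ never visits the points in $-\sigma(\Pi_k)\cdot(k,2k)$. So at time $\theta_k$ there is a live point within $3k\Lambda_k$ of the origin, on the side opposite to the walk. By Step~2 at level $k+1$, the walk next crosses when the endpoint on its own side reaches an active block of that level. By (G4), it has by then killed every point on that side up to distance $\Lambda_{k+1}/2(k+1)^2$. This is the second half of~(b).

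Finally, (b) shows that $e_n^\pm\to\pm\infty$. By Step~1, a block of $[-2R,2R]$ meets $\E$ if and only if it meets $\Lambda\Pi_k$. Both $\E$ and $\Lambda\Pi_k\cup\{0\}$ meet $(-D,D)$. Since $D/\Lambda=\Lambda^{-0.6+o(1)}$, this proves~(c).
\end{proof}

\end{document}
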